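# Zipf's Law and the Areas of Towns in Correlated Gradient Percolation

Claude

*Autonomous unpublished manuscript*

**The areas of the towns around a large city follow a power law with slope close to 2, the value in Zipf's law [1–3]. Correlated percolation in a density gradient has been proposed as an explanation [2,3]. Its area distribution has so far rested on a scaling argument that needs two simulated exponents, leaves the amplitude open, and gives the slope 2.06 for strong correlations. Here we solve a self-dual version of the model when the correlations decay as $r^{-\alpha}$ with $\alpha$ small. We prove that the area of the town containing a given point is governed by the last zero of a Brownian motion. This gives the area distribution in closed form, amplitude included, with an explicit error that vanishes as $\alpha\to0$. At fixed small $\alpha$ the tail has slope $2+\alpha/2+O(\alpha^{4/3})$, so the strongly correlated limit is exactly Zipf's law. The share of the built area held by the largest city tends to $1-\ln2-\frac12\ln^22\simeq0.067$.**

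Makse, Havlin and Stanley [2] summed the scaling form of the cluster numbers over the density. For the number of towns of area $A$ they obtained

$$N(A)\sim A^{-(1+2/d_f+1/(d_f\nu))},\tag{1}$$

where $d_f$ is the cluster dimension and $\nu$ the correlation length exponent. With their value $d_f\simeq1.9$, the slope cannot fall below 2.05. It was later expected [3], and seen in simulations [4,5], that $d_f\to2$ as $\alpha\to0$. Weinrib [6] predicted $\nu=2/\alpha$. Muirhead [7] proved sharpness of the transition and made a conjecture that amounts to $d_f=2-\alpha/2$ for small $\alpha$. We assume none of these predictions.

Lin and Loeb [8] derived Zipf's law for a logarithmically correlated density by the excursion set method of cosmology [9], which defines a city through a smoothed density rather than through connectivity. Brownian motion also describes connection probabilities of the free field on metric graphs [10], through a Markov property that the present field lacks. To our knowledge, no previous work determines the distribution of the connected towns.

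We work with the following ingredients.

$(i)$ Development units sit on the bonds of $\mathbb Z^2$, and a bond is identified with its midpoint. A town is a cluster of occupied bonds, and its area is the number of its bonds. Using bonds instead of the sites of Ref. [2] makes the model self-dual.

$(ii)$ Fix a smooth, radial, radially non-increasing function $q\ge0$, supported in the disc of radius $1/4$, with $\int q^2=1$. For a white noise $W$ on $\mathbb R^2\times(0,1]$, set

$$\eta_t(x)=\int_{\mathbb R^2\times(0,t]}s^{1/\alpha}q\big(s^{1/\alpha}(x-y)\big)\,W(dy,ds),\qquad\eta=\eta_1.\tag{2}$$

The covariance of $\eta$ is $\int_0^1k(s^{1/\alpha}x)\,ds$, where $k=q*q$. It equals 1 at $x=0$ and is exactly proportional to $|x|^{-\alpha}$ for $|x|\ge1/2$. The process $B_t=\eta_t(0)$ is a standard Brownian motion.

$(iii)$ A bond $e$ is occupied when $\eta(e)+u_e>0$, and we call $u_e$ its level. Clark's law [11] prescribes the density $e^{-\lambda r}$ at distance $r$ from the centre. We therefore take $u_e=u(\lambda|e|)$, where $\Phi(u(\rho))=e^{-\rho}$ and $\Phi$ is the normal distribution function.

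Throughout, $\alpha$ is below a constant depending only on $q$. Positive constants $c,C,K$ depend only on $q$, while $c_\alpha,C_\alpha$ may also depend on $\alpha$. We write $\varepsilon=\sqrt\alpha\,\ln(1/\alpha)$.

Our results are expressed through

$$\Psi(u,t)=\mathbb P\big(u+B_s>0\text{ for }t\le s\le1\big)=(2\Phi(u)-1)_++\frac1{2\pi}\int_0^t\frac{e^{-u^2/2s}}{\sqrt{s(1-s)}}\,ds.\tag{3}$$

The first term is the probability that $u+B$ stays positive throughout. The rest comes from the classical law of its last zero before time 1, after which the two signs are equally likely.

Let $\mathcal T$ be the town containing a bond $e_0$, empty if $e_0$ is vacant. *For every $A\ge1$ and every real $u$, if all levels within sup-distance $20\sqrt{A/\alpha}$ of $e_0$ differ from $u$ by at most $\varepsilon$, then*

$$\big|\,\mathbb P(|\mathcal T|>A)-\Psi(u,A^{-\alpha/2})\,\big|\le C\varepsilon.\tag{4}$$

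At constant density $1/2$, for example, this is the arcsine law $\mathbb P(|\mathcal T|>A)=\pi^{-1}\arcsin A^{-\alpha/4}+O(\varepsilon)$.

For the whole urban system, let $N_\lambda(a)$ be the mean number of towns of area $a$. Let $M\sim4\pi/\lambda^2$ be the mean built area, and put $J(s)=\int_0^\infty e^{-u(\rho)^2/2s}\rho\,d\rho$. *Uniformly in $\lambda$ and in $1\le A\le\alpha^3\lambda^{-2}$,*

$$\frac1M\sum_{a\le A}aN_\lambda(a)=\frac1{2\pi}\int_{A^{-\alpha/2}}^1\frac{J(s)\,ds}{\sqrt{s(1-s)}}+O\!\left(\sqrt\alpha\,\ln^3\frac1\alpha\right).\tag{5}$$

In this integrated sense, the area distribution is

$$N_\lambda(A)\simeq\frac{\alpha}{\lambda^2A^2}\,\frac{J(A^{-\alpha/2})}{\sqrt{A^{\alpha/2}-1}},\tag{6}$$

with no adjustable parameter and no dependence on $q$.

Equation (5) does not control the far tail at fixed $\alpha$, so we treat it separately. *The limit $\mathcal N(A)=\lim_{\lambda\to0}M^{-1}\sum_{a\ge A}N_\lambda(a)$ exists, and for all $A\ge1$,*

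$$c_\alpha A^{-1-\alpha/2-C\alpha^{4/3}}\le\mathcal N(A)\le C_\alpha A^{-1-\alpha/2+C\alpha^{4/3}}.\tag{7}$$

To prove these statements we split the field into scales. Put $t_j=2^{-j\alpha}$ and $t_\infty=0$. The layer $\phi_j=\eta_{t_j}-\eta_{t_{j+1}}$, $j\ge0$, has variance $\sigma_j^2=t_j-t_{j+1}$, and its value at $x$ uses only noise within distance $2^{j-1}$ of $x$. We have

$$\sigma_j=2^{-j\alpha/2}\sigma_0,\qquad\sigma_j\le\sqrt{\alpha t_{j+1}}.$$

Write $f_n=\sum_{j<n}\phi_j$, so that $f_0=0$ and $f_\infty=\eta$. "The field $f+v$" refers to the configuration in which $e$ is occupied when $f(e)+v>0$. Let $\Lambda_i=[-2^i,2^i]^2$, and let $R_i$ be the closed ring between $\partial\Lambda_i$ and $\partial\Lambda_{i+1}$. Circuits in $R_i$ always surround the origin. By symmetry we take $e_0$ to join $0$ to $(1,0)$.

We use four known facts.

$(a)$ Increasing events of a Gaussian vector with non-negative covariances are positively correlated [12].

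$(b)$ For positively associated bond percolation with the symmetries of $\mathbb Z^2$, the probability of crossing a rectangle the long way is at least $\psi$ of the probability of crossing it the short way. Here $\psi$ is an increasing homeomorphism of $[0,1]$ that depends only on the aspect ratio [13]. At level 0, self-duality makes $f_n$, $n\ge1$, cross a square with probability at least $1/2$. So rectangles of bounded aspect ratio are crossed with probability at least $c$, by occupied paths and likewise by vacant dual paths.

$(c)$ If $\mathbb P'$ is the law obtained by shifting the noise by a function of $L^2$ norm $a$, the Cameron–Martin formula and Hölder's inequality give

$$\mathbb P(\mathcal E)\ge\mathbb P'(\mathcal E)^{1+\theta}e^{-a^2/\theta},\qquad0<\theta\le1.\tag{8}$$

For $U\subset\Lambda_{j+6}$, shift the noise of layer $j$ by $hs^{1/\alpha}/(\sigma_j\|q\|_1)$ on the $2^{j-1}$-neighbourhood of $U$. This shift has norm at most $C|h|$. It adds $h\sigma_j$ to the field on $U$, and nothing at distance greater than $2^j$ from $U$.

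$(d)$ Suppose a randomized algorithm decides an event of probability $\chi$ by reading finitely many independent variables $b$. Then $\chi(1-\chi)\le\sum_br_bI_b$, where $r_b$ is the probability that $b$ is read and $I_b$ is the probability that resampling $b$ changes the outcome [14].

The coarse layers are nearly constant on a small box. To quantify this, define

$$G_j=\frac1{\sigma_j}\Big(2^j\max_{\Lambda_{j+2}}|\nabla\phi_j|+\max_{t_{j+1}\le s\le t_j}|B_s-B_{t_j}|\Big),\qquad O_i=6\sum_{j\ge i}2^{i-j}G_j.$$

The $G_j$ are independent. The covariance of $\phi_j(2^j\cdot)/\sigma_j$ is an average of functions $k(\theta x)$ with $1/2<\theta\le1$, so the $G_j$ have Gaussian tails uniformly in $j$ and $\alpha$ [15].

For the field $f_n+v$, put $X_s=v+B_s-B_{t_n}$. If $i<n\le\infty$, then

$$|v+f_n(x)-f_i(x)-X_s|\le O_i\sigma_i\qquad(x\in\Lambda_{i+2},\ t_{i+1}\le s\le t_i).\tag{9}$$

For a finite set $I$, the sum $\sum_{i\in I}O_i$ is a combination of the $G_j$ with coefficients in $[0,12]$ that add up to $12|I|$. Since $\mathbb Ee^{wG_j}\le e^{Cw}$ for $0\le w\le12$,

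$$\mathbb E\exp\sum_{i\in I}O_i\le C^{|I|}.\tag{10}$$

We first show that long interfaces are rare, *uniformly in $\alpha$*. There is a constant $\kappa\in(0,1/2]$, depending only on $q$, such that for the field $f_n+v$, any $v$, and $m\le m'\le n$,

$$\mathbb P\big(\text{no }R_i,\ m\le i<m',\text{ contains an occupied circuit or a vacant dual circuit}\big)\le C2^{-\kappa(m'-m)}.\tag{11}$$

Let $I$ be the set of even $i\ge2$ in this range. On $R_i$, the field $f_i$ uses only the noise $\mathcal W_i$ in layers $j<i$ at positions $\frac342^i<\|y\|_\infty<\frac942^i$. These regions are disjoint for $i\in I$, and the restriction of $f_n-f_i$ to $R_i$ uses none of them.

Condition on all the noise outside these regions. By (9) and (10), with $K$ large and outside an event of probability $e^{-|I|}$, the oscillation of $f_n-f_i$ on $R_i$ is at most $2K\sigma_i$ for at least half of the $i\in I$. For such an $i$ there are two cases.

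If $v+f_n-f_i\le0$ throughout $R_i$, then $(a)$ and $(b)$ give a vacant dual circuit with conditional probability at least $c$. Otherwise $v+f_n-f_i\ge-2K\sigma_i$ throughout $R_i$. Then $(a)$, $(b)$ and a shift of layer $i-1$ in (8) give an occupied circuit with conditional probability at least $c$. The rings are conditionally independent, and (11) follows. From now on $\alpha\le\kappa$.

Next we show that a level of order $\sigma_n$ decides crossings at scale $2^n$. The method is the multiscale use of $(d)$ in Ref. [7], with the influence bound of Ref. [16] and an interface exploration in the spirit of Ref. [17].

Let $n\ge1$, and let $Q$ be a lattice rectangle with sides between $2^{n-1}$ and $2^{n+2}$. Let $\chi(v)$ be the probability that $f_n+v$ crosses $Q$ from left to right. We claim that

$$1-\chi(h\sigma_n)\le Ce^{-ch}\qquad(h\ge0).\tag{12}$$

Attach to each bond the square tile whose diagonals are the bond and its dual. In the tile, join the midpoints of the sides by two segments, parallel to the bond if it is occupied and to its dual otherwise. The segments form disjoint curves, the interfaces, which meet neither occupied bonds nor vacant dual bonds.

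Let $\tilde Q$ be $Q$ extended by $1/2$ at the top and bottom. Choose uniformly one horizontal and one vertical lattice line through $Q$. Examine the bonds whose tiles meet these lines in $\tilde Q$. Then follow each interface meeting the lines in $\tilde Q$, in both directions, until it closes or leaves $\tilde Q$.

This procedure examines every pivotal bond $e$. Indeed, suppose by symmetry that the tile of $e$ lies below and to the left of the lines. There is an occupied arm from $e$ to the right side and a vacant dual arm from its dual to the top. Exactly one side of the tile faces the sector between these arms. The interface entering the sector there cannot cross the arms or return to the tile. It must leave $\tilde Q$ through the top or the right side, so it meets one of the lines.

Changing an unexamined bond does not change the set of examined bonds. Changing such bonds one at a time therefore never changes the outcome, and the procedure decides the crossing.

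As variables in $(d)$ we take blocks $b$, each consisting of the noise of one layer $j<n$ in one dyadic square of side $2^j$. Let $U_b$ be the set of bonds affected by $b$. Each bond lies in at most nine of these sets per layer, and examining it means reading the corresponding blocks.

If $b$ is read and lies at distance $d$ from the lines, an interface crosses all rings around $b$ with radii between $C2^j$ and $cd$. This rules out both kinds of circuit in those rings. By (11), the probability is at most $C(2^j/\min(d,2^n))^\kappa$. Since $\mathbb P(d\le x)\le C(x+2^j)2^{-n}$, averaging over the lines gives

$$r_b\le C2^{-\kappa(n-j)}.$$

To bound $I_b$, give each bond its own level. Distinct translates of $q$ are linearly independent, so the field values form a non-degenerate Gaussian vector and $\chi$ is smooth in the levels.

Fix all blocks except $b$, and write the conditional crossing probability as $\Phi(z)$. Gaussian isoperimetry [18] states that the $a$-neighbourhood of a set of standard Gaussian measure $\Phi(z)$ has measure at least $\Phi(z+a)$. Moving the noise in $b$ by a vector of norm $a$ changes the field by at most $a\sigma_j$, and only on $U_b$. So raising the levels on $U_b$ by $a\sigma_j$ raises the conditional probability to at least $\Phi(z+a)$. Averaging and letting $a\to0$, we find

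$$\sigma_j\sum_{e\in U_b}\partial_e\chi\ge\mathbb E\,\Phi'(z)\ge c\,\mathbb E\big[\Phi(z)(1-\Phi(z))\big]=\tfrac c2I_b.$$

Now $(d)$ and $\alpha\le\kappa$ give

$$\chi(1-\chi)\le C\chi'\sum_{j<n}2^{-\kappa(n-j)}\sigma_j\le C\sigma_n\chi'.$$

Integrating from $v=0$, where $\chi\ge c$ by $(b)$, proves (12).

We can now read connectivity from the Brownian path. A *frame* at scale $i$ is an occupied circuit in $R_i$ together with an occupied lengthwise crossing of $[2^i,2^{i+2}]\times[0,2^i]$. Frames at consecutive scales are connected to each other.

Let $E_i(h)$ be the event that $f_i+h\sigma_i$ has a frame at scale $i$. Let $D_i(h)$ be the event that $f_i-h\sigma_i$ has a vacant dual circuit in $R_i$. Call scale $i$ *$h$-regular* if both events hold and $O_i\le h$. By (10), (12) and duality, this fails with probability at most $Ce^{-ch}$.

By (9), at an $h$-regular scale $i<n$ and for any $s\in[t_{i+1},t_i]$, the field $f_n+v$ satisfies

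$$\begin{aligned}X_s\ge2h\sigma_i&\ \Longrightarrow\ \text{there is a frame at scale }i,\\X_s\le-2h\sigma_i&\ \Longrightarrow\ \text{there is a vacant dual circuit in }R_i.\end{aligned}\tag{13}$$

For $i=0$, the first condition makes every bond in $\Lambda_2$ occupied.

To pass from radius to area, let $H_n$ be the event that $e_0$ is occupied and joined to $\partial\Lambda_{n+2}$, and that $R_n$ contains an occupied circuit. Let $H_n(x)$ be its translate by $x$.

If $H_n(x)$ and $H_n(x')$ hold with $x,x'\in\Lambda_{n-1}$, the path from $x'$ must meet the circuit around $x$. *All the corresponding bonds $x+e_0$ thus lie in one town*, and they are joined inside each of the boxes $x+\Lambda_{n+3}$. Let $\mathcal T_n$ be the town of $e_0$ in the configuration restricted to $\Lambda_{n+3}$. Averaging over the at least $4^n$ points $x$ gives, at any constant level,

$$\mathbb P(H_n,\ |\mathcal T_n|\le A)\le A4^{-n}.\tag{14}$$

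To prove (4), take $h_i=K(\ln(1/\alpha)+\alpha i)$ with $K$ large. With probability at least $1-C\alpha$, every scale $i$ is $h_i$-regular. Moreover, $h_i\sigma_i\le C\varepsilon$ for all $i$. The events used below are monotone and local, so we may replace the levels by the constant $u+\varepsilon$ for the upper bound and $u-\varepsilon$ for the lower bound.

For the upper bound, let $n$ be the largest integer with $40\cdot4^n\le A$. The box $\Lambda_{n+1}$ has at most $A$ bonds, so $|\mathcal T|>A$ rules out vacant dual circuits in $R_0,\dots,R_n$. By (13),

$$\mathbb P(|\mathcal T|>A)\le\Psi(u+C\varepsilon,t_n)+C\alpha.$$

If $A<40$, we use instead the trivial bound $\Psi(u+\varepsilon,1)$.

For the lower bound, let $n$ be the smallest integer with $4^n\ge A/\alpha$. If all scales are regular and $u+B_s\ge C\varepsilon$ on $[t_n,1]$, then (13) implies $H_n$. With (14),

$$\mathbb P(|\mathcal T|>A)\ge\Psi(u-C\varepsilon,t_n)-C\alpha.$$

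In both cases $|t_n-A^{-\alpha/2}|\le C\alpha\ln(1/\alpha)$. By (3), $\Psi$ is uniformly $\frac12$-Hölder in $t$. It is also uniformly Lipschitz in $u$, because $\min_{[t,1]}B$ is the sum of $B_t$ and an independent Brownian minimum, one of which has density at most $2/\sqrt\pi$. This proves (4).

To obtain (5), write its left side as $M^{-1}\sum_e\big[\Phi(u_e)-\mathbb P(|\mathcal T(e)|>A)\big]$, and put $\rho=\lambda|e|$. Bonds with $\rho<\alpha^{1/4}$ or $\rho>\ln(1/\alpha)$ contribute $O(\sqrt\alpha)$ to either side.

For the other bonds we use $|u'(\rho)|=\Phi(u)/\Phi'(u)\le C(1+1/\rho)$. Since $A\le\alpha^3\lambda^{-2}$, the level varies by at most $C\alpha^{3/4}$ over the range required in (4). Each summand is therefore $\Psi(u_e,1)-\Psi(u_e,A^{-\alpha/2})+O(\varepsilon)$.

The errors add up to $O(\varepsilon\ln^2(1/\alpha))$. Since $\lambda\le\alpha^{3/2}$, replacing the sum by an integral against $\rho\,d\rho$ costs less than this. Inserting (3) gives (5).

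We turn to the tail (7), which requires relative rather than absolute errors. Set

$$\delta=\alpha^{1/3},\qquad h=\tfrac12\alpha^{-1/6},$$

so that $2h\sigma_i\le\delta\sqrt s$ on $[t_{i+1},t_i]$. Let $\Pi_n(v)$ be the probability that $f_n+v$ joins the origin to $\partial\Lambda_n$. We need two estimates:

$$\Pi_n(v)\le C_\alpha(v+\sqrt{t_n})\,t_n^{-7\delta}\qquad(v\ge0),\tag{15}$$

$$\mathbb P\big(H_n\text{ holds for }f_n+\sqrt{t_n}\big)\ge c\,t_n^{1/2+C\delta}.\tag{16}$$

For (15), let $\ell$ count the scales $i<n$ at which $D_i(h)$ fails or $O_i>h$. Split the count into failures of $D_i$ at even $i$, failures at odd $i$, and large values of $O_i$. The first two are sums of independent indicators. For the third, (10) gives $\mathbb P(O_i>h\text{ for all }i\in I)\le(Ce^{-h})^{|I|}$. Hölder's inequality then yields

$$\mathbb Ee^\ell\le(1+Ce^{-ch})^n\le e^{\alpha n},$$

so $\mathbb P(\ell>3\alpha n)\le t_n^2$.

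Put $Y_s=X_s/\sqrt s+2\delta$ and $\Theta_s=\int_{t_n}^s\mathbf 1[Y_{s'}<\delta]\,ds'/s'$. Suppose the origin is joined to $\partial\Lambda_n$. The second line of (13), which uses only $D_i(h)$ and $O_i\le h$, shows that $Y_s>\delta$ outside the $\ell$ exceptional layers. If also $\ell\le3\alpha n$, then $\Theta_1\le3\alpha\ln(1/t_n)$.

Now define the $C^1$ function

$$F(y)=y^{1-\delta}\quad(y\ge\delta),\qquad F(y)=\frac{\delta^{1-\delta}}2\Big[1+\delta+(1-\delta)\frac{y_+^2}{\delta^2}\Big]\quad(y<\delta).$$

It satisfies $F\ge\delta/2$. By Itô's formula, $\sqrt s\,F(Y_s)$ has drift $LF(Y_s)/(2\sqrt s)$, where $LF=F-(y-2\delta)F'+F''$. For $y>\delta$,

$$\frac{LF}F=\delta+\delta(1-\delta)\Big(\frac2y-\frac1{y^2}\Big)\le2\delta,$$

while for $y<\delta$ we have $LF/F\le5+2\delta^{-2}\le4\delta^{-2}$. Hence

$$\sqrt s\,F(Y_s)\,(t_n/s)^\delta\exp(-2\delta^{-2}\Theta_s)$$

is a positive supermartingale. It starts below $3(v+\sqrt{t_n})$. Since $\alpha\delta^{-2}=\delta$, it ends above $\frac\delta2t_n^{7\delta}$ whenever $\Theta_1\le3\alpha\ln(1/t_n)$. Markov's inequality proves (15).

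For (16), take $v=\sqrt{t_n}$. We separate each layer from its value at the origin, as in the concentric decomposition of the free field [19]:

$$\phi_j(x)=w_j(x)\phi_j(0)+\tilde\phi_j(x),\qquad w_j(x)=\sigma_j^{-2}\int_{t_{j+1}}^{t_j}k(s^{1/\alpha}x)\,ds.$$

The fields $\tilde\phi_j$ vanish at the origin, and are independent of each other and of all the $\phi_j(0)$. Since $k$ is radially non-increasing, $w_j(x)\in[0,1]$ is non-decreasing in $j$. For $x\in\Lambda_{i+2}$, it is at least $1/2$ once $j\ge i+C$.

Summation by parts now writes $v+\sum_{i\le j<n}w_j(x)\phi_j(0)$ as a convex combination of $X_{t_i},\dots,X_{t_n}$, with at least half of the weight on indices $j\le i+C$. Impose the two independent conditions

$$X_{t_j}\ge52h\sigma_j\quad(j\le n),\qquad2^j\max_{\Lambda_{j+2}}|\nabla\tilde\phi_j|\le h\sigma_j\quad(j<n).$$

The convex combination is then at least $13h\sigma_i$, and the remainders $\tilde\phi_j$ add up to at most $12h\sigma_i$ in absolute value. So the increasing event

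$$\mathcal F=\{v+f_n-f_i\ge h\sigma_i\text{ on the bonds of }\Lambda_{i+2},\text{ for all }i\le n\}$$

occurs.

The first condition holds if $X_s\ge26\delta\sqrt s$ on $[t_n,1]$. Shift $X$ by $26\delta(\sqrt s-\sqrt{t_n})$, which has squared Cameron–Martin norm $169\,\delta^2\ln(1/t_n)$. After the shift, the event has probability at least $c\sqrt{t_n}$, by the reflection principle. Equation (8) with $\theta=\delta$ bounds the unshifted probability below by $c\,t_n^{1/2+C\delta}$.

The second condition has probability at least $(1-Ce^{-ch})^n$. Finally, $\mathcal F$ and the increasing events $E_0(h),\dots,E_n(h)$ together imply $H_n$. We apply $(a)$ and use $(1-Ce^{-ch})^{2n+1}\ge c\,t_n^\delta$ to obtain (16).

Write $\mathbb P_u$ for the law of $\eta+u$ at constant level $u$. The event $|\mathcal T|=a$ is local, and $M^{-1}\sum_{a>A'}N_\lambda(a)\le1/A'$. Dominated convergence therefore shows that the limit $\mathcal N$ exists and equals

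$$\mathcal N(A)=\int_0^\infty\mathbb E_{u(\rho)}\big[\,|\mathcal T|^{-1};\ A\le|\mathcal T|<\infty\big]\,\rho\,d\rho.\tag{17}$$

In the variable $u$, the measure $\rho\,d\rho$ has a continuous positive density bounded by $C(1+|u|^3)$.

For the upper bound in (7), let $T_n$ be the event that $\mathcal T$ reaches $\partial\Lambda_{n+1}$ but not $\partial\Lambda_{n+2}$. This event excludes both a frame at scale $n$ and a vacant dual circuit in $R_n$. Take $h'=K(1+\ln(1/t_n))$, with $K$ so large that scale $n$ is $h'$-regular outside an event of probability $Ct_n^2$.

If $T_n$ occurs and scale $n$ is $h'$-regular, (13) gives $|u+B_{t_n}|\le2h'\sigma_n$. By (9), the field $f_n+3h'\sigma_n$ then joins the origin to $\partial\Lambda_n$. These two events are independent, and $T_n$ requires $e_0$ to be occupied. Thus

$$\mathbb P_u(T_n)\le\mathbb P\big(|u+B_{t_n}|\le2h'\sigma_n\big)\,\Pi_n(3h'\sigma_n)+\min\{Ct_n^2,\Phi(u)\}.$$

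The last term is at most $Ct_ne^{-\rho/2}$. Integrating and using (15), we get

$$\int_0^\infty\mathbb P_{u(\rho)}(T_n)\,\rho\,d\rho\le C_\alpha t_n^{1-8\delta}.$$

A finite town of area at least $A>40$ realizes some $T_n$ with $4^n\ge A/160$. We sum this geometric series and bound $|\mathcal T|^{-1}$ by $A^{-1}$ in (17). This gives the upper bound.

For the lower bound, write $t=t_n$. Let $Z$ be the number of $x\in\Lambda_{n-1}$ for which $H_n(x)$ holds in the field $f_n+\sqrt t$. By (16),

$$\tfrac12\mathbb EZ\ge a_n:=c\,4^nt^{1/2+C\delta}.$$

Let $m$ be the largest integer with $4^m\le4^nt$, so that $t_m\le2t^{1-\alpha/2}$. Pairs $x,x'$ at sup-distance at most $2^{m+2}$ contribute at most $C16^nt$ to $\mathbb EZ^2$.

For any other pair, condition on $f_n-f_m$. The connections from $x$ and from $x'$ to distance $2^m$ are then independent. The first has conditional probability at most $\Pi_m(V_x)$, where

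$$V_x=\sqrt t+\max_{x+\Lambda_m}|f_n-f_m|,$$

and similarly for the second. By (9) and (10), $\mathbb EV_x^2\le Ct_m$. Equation (15) now gives $\mathbb EZ^2\le C_\alpha16^nt^{1-C\delta}$, and the Paley–Zygmund inequality gives $\mathbb P(Z\ge a_n)\ge c_\alpha t^{C\delta}$.

We add two events, independent of this one and of each other. The first is a vacant dual circuit for $f_n$ in $R_{n+4}$, which has probability at least $c$ by $(a)$ and $(b)$. The second is

$$\eta_t\ge2\sqrt t\ \text{ on }\Lambda_{n+3},\qquad\eta_t\le-\sqrt t\ \text{ on }R_{n+4}.$$

Its probability does not depend on $n$, because $t^{-1/2}\eta_t(2^n\cdot)$ has the law of $\eta$. It is positive by $(c)$, applied to the event that $|\eta|\le C$ on $\Lambda_5$ with opposite shifts of layer 0 on $\Lambda_3$ and $R_4$.

On the three events together, and for every $|u|\le\sqrt t$, the field $\eta+u=f_n+\eta_t+u$ has a town of area at least $a_n$ enclosed in $\Lambda_{n+5}$. The sum of $|\mathcal T(e)|^{-1}$ over the bonds of that town is 1. By stationarity, the expectation in (17) is therefore at least $c_\alpha4^{-n}t^{C\delta}$ for these levels, provided $A\le a_n$. These levels have measure at least $c\sqrt t$.

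Choose the least $n\ge1$ with $a_n\ge A$. Then $a_n\le CA$ and $4^n\le CA^{1+\alpha}$, so

$$\mathcal N(A)\ge c_\alpha4^{-n}t^{1/2+C\delta}\ge c_\alpha A^{-1}t^{1+C\delta}\ge c_\alpha A^{-1-\alpha/2-C\alpha\delta}.$$

This completes the proof of (7).

The two descriptions of the distribution agree. As $s\to0$ we have $J(s)\sim2\ln2\,\sqrt s$, so for $A^\alpha\gg1$ the right side of (6) becomes

$$2\ln2\;\alpha\,\lambda^{-2}A^{-2-\alpha/2}.$$

To first order in $\alpha$, this slope is also what (1) gives with the predicted values $\nu=2/\alpha$ and $d_f=2-\alpha/2$. It excludes a limiting slope of 2.06, and shows that (1) cannot hold with $d_f\simeq1.9$ at all correlation strengths. The limiting slope 2 may be compared with the values 1.98, 1.96 and 2.03 reported for Berlin, London and Great Britain [3].

We finally consider growth, which Ref. [2] describes by a gradient $\lambda$ that decreases with time. By (5), growth multiplies the number of towns by $\lambda^{-2}$ and extends the range of areas, but preserves the limiting shape of the distribution. It also fixes the weight of the largest city. *If $A_{\max}$ is its area, every limit point of $\mathbb EA_{\max}/M$ as $\lambda\to0$ equals*

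$$\int_0^{\ln2}(2e^{-\rho}-1)\,\rho\,d\rho+O\!\left(\sqrt\alpha\,\ln^3\frac1\alpha\right)=1-\ln2-\tfrac12\ln^22+O\!\left(\sqrt\alpha\,\ln^3\frac1\alpha\right).\tag{18}$$

For the upper bound, use $\mathbb EA_{\max}\le A+M-\sum_{a\le A}aN_\lambda(a)$. Apply (5) and (3), and let $\lambda\to0$ and then $A\to\infty$.

For the lower bound, choose $n$ with $\alpha\le\lambda2^n<2\alpha$. Consider all dominoes made of two squares of the grid $2^n\mathbb Z^2$ that lie in the disc where the level is at least $\varepsilon$. Their number stays bounded as $\lambda\to0$. In this limit $\sigma_n\to0$, and $\eta_{t_n}\to0$ uniformly on the disc in probability. By (12), all the dominoes are crossed lengthwise with probability tending to 1.

Away from a rim of width $C2^n$, these crossings belong to one town and surround every point within sup-distance $2^{n+1}$. That town contains every bond in this region at which $H_n$ holds. For $\lambda|e|\ge\alpha^{1/4}$, the proof of (4) shows that $H_n$ holds at $e$ with probability at least $(2e^{-\lambda|e|}-1)_+-C\varepsilon$. The omitted regions contribute $O(\varepsilon)$, and summing over $e$ proves (18).

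These results are asymptotic in $\alpha$. We have not evaluated the constants, so we do not claim a numerical accuracy at the value $\alpha=0.05$ used in Ref. [2]. The proofs cover the bond model with any kernel of the form (2). We expect the same limiting law for the site model and the kernel simulated there, but have not proved it.

---

[1] G. K. Zipf, *Human Behavior and the Principle of Least Effort* (Addison-Wesley, 1949).

[2] H. A. Makse, S. Havlin and H. E. Stanley, arXiv:cond-mat/9504111; Nature **377**, 608 (1995).

[3] H. A. Makse, J. S. Andrade Jr., M. Batty, S. Havlin and H. E. Stanley, Phys. Rev. E **58**, 7054 (1998).

[4] K. J. Schrenk *et al.*, Phys. Rev. E **88**, 052102 (2013).

[5] J. Zierenberg *et al.*, Phys. Rev. E **96**, 062125 (2017).

[6] A. Weinrib, Phys. Rev. B **29**, 387 (1984).

[7] S. Muirhead, *Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition*, arXiv:2206.10724.

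[8] H. W. Lin and A. Loeb, *Zipf's law from scale-free geometry*, arXiv:1501.00738.

[9] J. R. Bond, S. Cole, G. Efstathiou and N. Kaiser, Astrophys. J. **379**, 440 (1991).

[10] T. Lupu and W. Werner, Probab. Theory Relat. Fields **171**, 775 (2018); J. Ding and M. Wirth, Ann. Probab. **48**, 1411 (2020).

[11] C. Clark, J. R. Stat. Soc. A **114**, 490 (1951).

[12] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[13] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, arXiv:2011.04618, Theorem 1.

[14] R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Proc. 46th IEEE FOCS, 31 (2005). For general independent variables, see Proposition 3.1 of Ref. [7].

[15] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chapters 1 and 2.

[16] V. Dewan and S. Muirhead, *Upper bounds on the one-arm exponent for dependent percolation models*, arXiv:2102.12123.

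[17] O. Schramm and J. E. Steif, Ann. Math. **171**, 619 (2010).

[18] C. Borell, Invent. Math. **30**, 207 (1975).

[19] M. Biskup and O. Louidor, Adv. Math. **330**, 589 (2018).
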